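\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\DeclareMathOperator{\Deg}{Deg}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathfrak{L}}

\title{Distinct distance estimates from a single polynomial partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Guth proved that $L$ lines in $\RR^3$, with fewer than $L^{(1/2)+\eps}$ in any
irreducible surface of low degree, have $\lesssim L^{(3/2)+\eps} r^{-2}$
$r$-rich points for $2 \le r \le 2L^{1/2}$. We give a short proof that
partitions space only once and treats all $r$ together. It uses no induction on
the cells, no Szemer\'edi--Trotter theorem and no degree reduction. Nothing is
lost in the exponent, so the same proof gives the sharp bound of Guth and Katz,
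and with it their distinct distance estimate.
\end{abstract}

Erd{\H o}s \cite{E} conjectured that $N$ points in the plane always determine
at least $cN(\log N)^{-1/2}$ distinct distances. Following a plan of Elekes and
Sharir \cite{ES}, Guth and Katz \cite{GK2} obtained the lower bound
$cN(\log N)^{-1}$ from a theorem about lines in space. For a set $\LL$ of lines
in $\RR^3$, let $P_r(\LL)$ be the set of \emph{$r$-rich points}, those lying on
$r$ or more of the lines.

\begin{theorem}[Guth and Katz \cite{GK2}] \label{gkthm}
Let $\LL$ be a set of $L$ lines in $\RR^3$ such that no plane or regulus
contains more than $L^{1/2}$ of them. Then $|P_r(\LL)| \le C L^{3/2} r^{-2}$
for $2 \le r \le L^{1/2}$.
\end{theorem}

The original proof consists of two long arguments, one for $r=2$ and one for
$r \ge 3$. Guth later found a shorter proof of the following variant.

\begin{theorem}[Guth \cite{G1}] \label{mainincid}
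For every $\eps>0$ there are constants $D$ and $K$ with this property. Let
$\LL$ be a set of $L$ lines in $\RR^3$ such that every irreducible algebraic
surface of degree at most $D$ contains fewer than $L^{(1/2)+\eps}$ of them.
Then
$$ |P_r(\LL)| \le K L^{(3/2)+\eps} r^{-2} \qquad \text{for } 2 \le r \le 2L^{1/2}. $$
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem
\ref{mainincid}. The proof works with $D=2$ and an absolute constant $K$, and it
yields Theorem \ref{gkthm} at no extra cost. In the last section we recall how
to deduce the distance bound, which includes the bound $c_\eps N^{1-\eps}$ of
\cite{G1}.

\begin{theorem}[Guth and Katz \cite{GK2}] \label{distbound}
Every set of $N \ge 2$ points in the plane determines at least
$cN(\log N)^{-1}$ distinct distances.
\end{theorem}

Our main tool is polynomial partitioning, introduced in \cite{GK2}. If the
partitioning polynomial has high degree, the cells are easy to handle and the
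difficulty lies with the lines contained in its zero set. Guth avoids this
difficulty by using constant degree and induction. To close the induction he
proves a stronger statement about a family of exceptional surfaces. The family
is built in about $\log L$ rounds of partitioning, and then pruned with the help
of a dyadic decomposition and the Szemer\'edi--Trotter theorem. Sharir and
Solomon \cite{SS} use an intermediate degree to prove an incidence bound which
controls $P_r(\LL)$ for large $r$. Koll\'ar \cite{Ko} treats $r=2$ using the
arithmetic genus and ruled surfaces. Recently Pham, Shen, Tran and Xue
\cite{PSTX} treated $r \ge 3$ over general fields, building on \cite{Ko} and on
work of Lewko \cite{Le}.

We return to high degree and show that the lines in the zero set can be handled
directly. The closest earlier argument is the one for $r=2$ due to Guth and Zahl
\cite{GZ}; see also the survey \cite{G2}. Where two lines cross on a surface of
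degree $d$, certain polynomials of degree $O(d)$ must vanish. If each line has
enough crossings, these polynomials vanish on the lines. If they vanish on the
whole surface, then it is doubly ruled. We take this outline from \cite{GZ}.
There the passage from the lines to the surface is made by B\'ezout's theorem,
which needs many more than $d^2$ lines, and a degree reduction argument is used
to arrange this.

Our main observation, Lemma \ref{spread}, is that the number of lines does not
matter. A function that vanishes to order $k$ along two crossing lines vanishes
to order $2k$ at the crossing. This doubling outweighs the growth in degree
caused by taking $k$ derivatives, so the function vanishes to order $k+1$ along
the lines, and hence to infinite order. The argument applies in any degree, so
we can use it on the partitioning surface itself, for every $r$.

Several other ideas are borrowed. Counting zeros with multiplicity is a standard
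part of the polynomial method \cite{DKSS, Le}. Lemma \ref{spread} is an
elementary relative of the genus bounds in \cite{Ko}, and of the intersection
computations used to count lines on smooth surfaces, as in \cite{BR}. Choosing a
polynomial of least degree and removing lines one at a time are devices from the
joints problem \cite{KSS, Q}. Lemma \ref{quadric} is classical, and is the easy
case of the Monge--Cayley--Salmon argument described in \cite{Ka}. We include
its proof.

\section{Background and notation}

We write $Z(F)$ for the real zero set of a polynomial $F \in \RR[x,y,z]$, and
$F_x, F_y, F_z$ for its partial derivatives. A \emph{regulus} is a hyperboloid
of one sheet or a hyperbolic paraboloid. These are the irreducible quadric
surfaces that have a point of negative curvature. The letters $C$ and $c$ stand
for positive absolute constants whose values may vary.

Apart from calculus, we use two results. Both are also used in \cite{G1}. The
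first is a consequence of the ham sandwich theorem.

\begin{theorem}[{\cite[Theorem 4.1]{GK2}}] \label{polyham}
There is an absolute constant $C_0$ such that, for every finite
$S \subset \RR^3$ and every integer $d \ge 1$, some non-zero polynomial $F$ of
degree at most $d$ has the following property. The set $\RR^3 \setminus Z(F)$ is
a disjoint union of open sets $O_i$, called cells, and each cell contains at most
$C_0 d^{-3}|S|$ points of $S$.
\end{theorem}

The second is B\'ezout's theorem for lines.

\begin{theorem}[see {\cite[Section 2]{GK}}] \label{bezout}
Two non-zero polynomials $F, Q \in \RR[x,y,z]$ without a common factor vanish
together on at most $(\Deg F)(\Deg Q)$ lines.
\end{theorem}

For Theorem \ref{mainincid} we only need to know that this number of lines is
finite.

\section{A stronger result}

We will prove the following estimate.

\begin{theorem} \label{strong}
Let $\LL$ be a set of $L$ lines in $\RR^3$ with at most $B$ lines in any plane
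or regulus. Then for every integer $r \ge 2$,
$$ |P_r(\LL)| \le C \left( L^{3/2} r^{-2} + LB r^{-2} + L r^{-1} \right). $$
\end{theorem}

If $r \le 2L^{1/2}$, then $Lr^{-1} \le 2L^{3/2} r^{-2}$. Planes and reguli are
irreducible surfaces of degree at most 2. So taking $B = L^{(1/2)+\eps}$ gives
Theorem \ref{mainincid} with $D=2$ and $K=4C$. Taking $B = L^{1/2}$ gives Theorem
\ref{gkthm}.

\section{Proof of Theorem \ref{strong}}

We will partition space so finely that each cell has at most $r$ rich points.
The points in the cells are then easy to count. To count the points on the
partitioning surface, we remove the lines of the surface one at a time, using
the next proposition.

\begin{prop} \label{goodline}
Let $F$ be a non-zero polynomial of degree at most $d$, and let $\LL$ be a
non-empty finite set of lines in $Z(F)$. Then there are a line $l \in \LL$ and a
plane or regulus $\Sigma \supset l$ such that the lines of $\LL$ not contained
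in $\Sigma$ meet $l$ in at most $14d$ points altogether.
\end{prop}

We first deduce Theorem \ref{strong}, and then prove the proposition.

\subsection{Counting the rich points}

Let $S = P_r(\LL)$ and $m = |S|$. We may assume that $m>0$. Apply Theorem
\ref{polyham} to $S$ with
$$ d = \lceil (C_0 m / r)^{1/3} \rceil. $$
Then each cell $O_i$ contains $m_i \le r$ points of $S$.

List the points of $S \cap O_i$. The $j$th one lies on at least $r-j+1$ lines of
$\LL$ that miss the earlier ones. Summing over $j$ shows that at least
$m_i r/2$ lines enter $O_i$. A line that is not contained in $Z(F)$ meets it in
at most $d$ points, so every line enters at most $d+1 \le 2d$ cells. Hence
\begin{equation} \label{cells}
|S \setminus Z(F)| \le 4dL r^{-1}.
\end{equation}

Next we put $\LL$ in order. The lines not contained in $Z(F)$ come first. After
that, we repeatedly apply Proposition \ref{goodline} to the lines not yet
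listed, and list the line that it provides. In this order, every line $l$ has
the following property:
\begin{quote}
after discarding at most $B$ of the lines that follow $l$, the rest of them meet
$l \cap Z(F)$ in at most $14d$ points altogether.
\end{quote}
Indeed, if $l \not\subset Z(F)$ then $|l \cap Z(F)| \le d$, and otherwise we
discard the lines in $\Sigma$.

At each point of $S \cap Z(F)$, choose exactly $r$ lines of $\LL$ through the
point and record the $\binom r2$ pairs that they form. No pair is recorded
twice. By the property above, each line is the earlier member of at most
$B + 14d(r-1)$ recorded pairs. Therefore
\begin{equation} \label{wall}
|S \cap Z(F)| \le \binom r2^{-1} L \big( B + 14d(r-1) \big)
\le 4LBr^{-2} + 28 dL r^{-1}.
\end{equation}

Adding \eqref{cells} and \eqref{wall} and inserting the value of $d$, we find
$$ m \le 32\, C_0^{1/3} m^{1/3} L r^{-4/3} + 32 L r^{-1} + 4LBr^{-2}. $$
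If the first term on the right is at least $m/2$, then
$m \le C L^{3/2} r^{-2}$. If not, then $m \le 64 Lr^{-1} + 8LBr^{-2}$. This
proves Theorem \ref{strong}, given Proposition \ref{goodline}.

\subsection{Vanishing spreads from the crossings}

Let $F$ have degree at most $d$, and let $\LL$ be a finite set of lines in
$Z(F)$. Call a point of $Z(F)$ \emph{regular} if $F_z \ne 0$ there. A
\emph{crossing} is a regular point that lies on at least two lines of $\LL$.

Near a regular point, $Z(F)$ is the graph of an analytic function $z = h(x,y)$.
We use $x,y$ as local coordinates on the set of regular points, and we write
$\partial_x, \partial_y$ for differentiation in these coordinates. Two lines of
$\LL$ through a crossing lie locally in the graph, so they project to two
distinct lines in the $(x,y)$-plane.

Say that a function on the regular points has \emph{weight $n$} if it equals
$g/F_z^n$ for a polynomial $g$ of degree at most $nd$. Linear combinations of
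functions of weight $n$ have weight $n$, and weights add when functions are
multiplied. The functions $\partial_x h = -F_x/F_z$ and
$\partial_y h = -F_y/F_z$ have weight 1. Each further derivative adds 2 to the
weight, since by the chain rule
$$ \partial_x \left( \frac{g}{F_z^n} \right)
= \frac{F_z (F_z g_x - F_x g_z) - n g (F_z F_{xz} - F_x F_{zz})}{F_z^{n+2}}, $$
and similarly for $\partial_y$.

\begin{lemma} \label{spread}
Suppose that every line of $\LL$ that contains a crossing contains more than
$13d$ crossings. If a function $f$ of weight at most $11$ vanishes at every
crossing, then it vanishes on a neighborhood in $Z(F)$ of every crossing.
\end{lemma}

\begin{proof}
We show, by induction on $k \ge 0$, that each $k$th order derivative $\phi$ of
$f$ vanishes at all regular points of each line $l \in \LL$ that contains a
crossing. Since $f$ is analytic, this will prove the lemma.

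Let $\mu = \max(k,1)$. We claim that $\phi$ vanishes to order at least $\mu$ at
every crossing. For $k=0$ this is the hypothesis. For $k \ge 1$, take the
projections of two lines through the crossing as the axes of affine coordinates
$s,t$ in the plane. By induction, all derivatives of $f$ of order less than $k$
vanish on both axes near the origin. So the Taylor series of $f$ is divisible by
$s^k$ and by $t^k$, and hence by $s^k t^k$. Thus $f$ vanishes to order at least
$2k$ at the crossing, and $\phi$ vanishes to order at least $k$, as claimed.

Now $\phi$ has weight $n \le 11 + 2k \le 13\mu$. Write $\phi = g/F_z^n$. The
restriction of $g$ to $l$ is a polynomial in one variable of degree at most
$13 \mu d$, and it has more than $13d$ zeros of multiplicity at least $\mu$.
Therefore $g$ vanishes on $l$.
\end{proof}

\subsection{Finding the plane or regulus}

For $v = (v_1,v_2) \in \RR^2$, put
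$$ h_2(v) = (v_1 \partial_x + v_2 \partial_y)^2 h, \qquad
   h_3(v) = (v_1 \partial_x + v_2 \partial_y)^3 h. $$
At each point these are a quadratic form and a cubic form in $v$.

\begin{lemma} \label{quadric}
Let $h$ be analytic near a point $a \in \RR^2$. Suppose that at every point near
$a$, the form $h_2$ is indefinite and divides $h_3$. Then the graph of $h$ over
some neighborhood of $a$ is an open piece of a regulus.
\end{lemma}

\begin{proof}
Near $a$, the two null directions of $h_2$ are given by two smooth, transverse
unit vector fields. Let $\gamma$ be an integral curve of either one, and let $H$
be the Hessian of $h$, so that $H(\gamma',\gamma') = h_2(\gamma') = 0$.
Differentiating this equation gives $h_3(\gamma') + 2H(\gamma',\gamma'') = 0$.
Since $h_2$ divides $h_3$, it follows that $H(\gamma',\gamma'') = 0$. Now
$\gamma''$ is perpendicular to $\gamma'$. If it were non-zero, $\gamma'$ would
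lie in the kernel of $H$, which is non-degenerate. So $\gamma'' = 0$, and then
$(h \circ \gamma)'' = h_2(\gamma') = 0$. The graph of $h$ over $\gamma$ is
therefore a straight segment.

Choose local coordinates around $a$ whose coordinate curves are the two families
of integral curves, and restrict to a small square in these coordinates. The
graph over this square is swept out by each of two families of disjoint segments,
and every segment of one family meets every segment of the other. Polynomials of
degree at most 2 form a space of dimension 10, so some non-zero $Q$ of degree at
most 2 vanishes at three points on each of three segments of the first family.
Then $Q$ vanishes on these three segments. It thus has three zeros on every
segment of the second family, and so it vanishes on the whole graph. The graph
has negative curvature, so $Q$ is an irreducible quadric and $Z(Q)$ is a regulus.
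\end{proof}

\begin{proof}[Proof of Proposition \ref{goodline}]
We may assume that $F$ has the least degree among the non-zero polynomials that
vanish on all the lines of $\LL$. After permuting the coordinates, $F_z$ is not
the zero polynomial. By minimality, some line of $\LL$ contains a regular point.
On any such line, all but at most $d$ points are regular. If one of these lines
has at most $13d$ crossings, we take it as $l$, with any plane
$\Sigma \supset l$, and we are done. So we may assume that crossings exist and
that Lemma \ref{spread} applies.

We claim that near some crossing $a$, the set $Z(F)$ is an open piece of a plane
or regulus. The coefficients of $h_2$ have weight 3, and those of $h_3$ have
weight 5. If $h_2 = 0$ at every crossing, then Lemma \ref{spread} shows that
$h_2 = 0$ near every crossing, and we get a plane.

Otherwise, let $a$ be a crossing at which $h_2 \ne 0$. At any crossing, $h$ is
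affine along two distinct lines, so the three cubic forms
$$ v_1 h_2(v), \qquad v_2 h_2(v), \qquad h_3(v) $$
vanish in two distinct directions. The binary cubic forms that vanish in two
given directions make up a space of dimension 2. Hence the $3 \times 3$ minors of
the $3 \times 4$ matrix of coefficients of our three forms vanish at every
crossing. These minors have weight $3+3+5 = 11$, so by Lemma \ref{spread} they
vanish near $a$. At $a$, the form $h_2$ is non-zero and has two null directions,
so it is indefinite at all nearby points. At these points $v_1 h_2$ and $v_2 h_2$
are linearly independent, so $h_3$ is a linear combination of them. Lemma
\ref{quadric} now gives a regulus, and the claim is proved.

Write this plane or regulus as $\Sigma = Z(Q)$, with $Q$ irreducible. Since $F$
vanishes on infinitely many lines of $\Sigma$, Theorem \ref{bezout} gives
$F = QR$ for a polynomial $R$. Let $l$ be a line of $\LL$ through $a$. A segment
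of $l$ lies in $\Sigma$, so $l \subset \Sigma$. At a regular point $b$ of $l$ we
have $0 \ne F_z(b) = Q_z(b) R(b)$, and so $R(b) \ne 0$. Therefore every line of
$\LL$ through $b$ lies in $Z(Q)$. The lines of $\LL$ not contained in $\Sigma$
can thus meet $l$ only in its non-regular points, of which there are at most $d$.
\end{proof}

This completes the proof of Theorem \ref{strong}, and so of Theorems \ref{gkthm}
and \ref{mainincid}.

\section{Distinct distances}

For completeness we deduce Theorem \ref{distbound}, using the reduction of
\cite{ES} and \cite{GK2}. Identify the plane with $\CC$, and identify $\RR^3$
with $\CC \times \RR$, with coordinates $(w,z)$. For $p,q \in \CC$, let
$l_{p,q}$ be the line
$$ 2w = (1-iz)p + (1+iz)q. $$
Different pairs $(p,q)$ give different lines. Given a set $P$ of $N$ points, let
$\LL$ consist of the $N^2$ lines $l_{p,q}$ with $p,q \in P$. For a fixed $p$,
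each point of $\RR^3$ lies on $l_{p,q}$ for exactly one $q \in \CC$. So no point
lies on more than $N$ lines of $\LL$.

\begin{lemma} \label{noncluster}
A plane or regulus contains at most $7N$ lines of $\LL$.
\end{lemma}

Assume this for now. Let $M$ be the number of quadruples $(p,p',q,q') \in P^4$
with $|p-p'| = |q-q'| \ne 0$. For each of them, $q-q' = \theta(p-p')$ with
$|\theta|=1$. At most $N^3$ quadruples have $\theta = 1$. If $\theta \ne 1$, then
$\theta = -(1-iz)/(1+iz)$ for some real $z$, and the distinct lines $l_{p,q}$ and
$l_{p',q'}$ meet at height $z$. A point on exactly $k$ lines accounts for
$k(k-1) = \sum_{r=2}^k 2(r-1)$ ordered pairs of lines. So Theorem \ref{strong},
with $L=N^2$ and $B = 7N$, gives
$$ M \le N^3 + \sum_{r=2}^N 2(r-1)|P_r(\LL)| \le C N^3 \log N. $$
By the Cauchy--Schwarz inequality, $P$ determines at least $(N^2-N)^2/M$ distinct
distances. This proves Theorem \ref{distbound}.

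\subsection{Proof of Lemma \ref{noncluster}}

We follow the vector field argument of \cite{GK2} and \cite{G1}, and finish it
with a Lie bracket. Let the surface be $Z(Q)$, with $Q$ irreducible of degree at
most 2. It is enough to show that at most one point $p$ has more than 6 of its
lines $l_{p,q}$ in $Z(Q)$.

The vector field
$$ V_p = \big( (z+i)(w-p),\ 1+z^2 \big) $$
equals $(1+z^2)\,( i(q-p)/2,\ 1)$ on $l_{p,q}$, so it is tangent to each of these
lines. The derivative $V_pQ$ is a polynomial of degree at most 3, and it vanishes
on every line $l_{p,q}$ contained in $Z(Q)$. If there are more than 6 such lines,
then $Q$ divides $V_pQ$ by Theorem \ref{bezout}.

Suppose that this happens for two points $p \ne p'$. The polynomial vector fields
$V$ for which $Q$ divides $VQ$ are closed under differences and Lie brackets. So
they include
$$ W = V_p - V_{p'} = \big( (z+i)(p'-p),\ 0 \big) \quad \text{and} \quad
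   [V_p, W] = \big( -2i(z+i)(p'-p),\ 0 \big). $$
The vectors $V_p$, $W$ and $[V_p,W]$ span $\RR^3$ at every point. Hence
$\nabla Q$ vanishes on $Z(Q)$. But some partial derivative of $Q$ is a non-zero
polynomial of degree at most 1 that is not divisible by $Q$. By Theorem
\ref{bezout}, it vanishes on at most 2 lines of $Z(Q)$. This contradiction
proves the lemma.

\end{document}
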